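\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Tight bounds in the extremal problem\\ for integer sparse recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(m,k)$ be the largest number of columns in an integer matrix with $m$ rows,
entries in $[-k,k]$ and no vanishing $m\times m$ minor. We determine $d(m,k)$ up to an
absolute constant factor for all $m\ge2$ and $k\ge1$. Its order is $k^{m/(m-1)}m^{3/2}$
for $m\le\log k$, it is $km\sqrt{\log k/\log(em/\log k)}$ for $\log k<m<k$, and it is
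$km$ for $m\ge k$. This improves both the upper and the lower bounds of Konyagin and
Sudakov.
\end{abstract}

\section{Introduction}

In integer sparse recovery one observes a noisy image $Ax+z\in\RR^m$ of an unknown
vector $x\in\ZZ^d$ with few non-zero coordinates, and wants to find $x$. Suppose that
$A$ is an integer matrix in which any $m$ columns are linearly independent. Then
distinct integer vectors with at most $m/2$ non-zero coordinates have distinct images
in $\ZZ^m$, so each of them is determined by the observation as long as
$\|z\|_\infty<1/2$. One would like to handle long signals using a matrix with small
entries. This leads to a question of Fukshansky, Needell and Sudakov~\cite{FNS}.

\begin{prob}\label{P}
For integers $m\ge2$ and $k\ge1$, find the largest $d=d(m,k)$ for which some
$m\times d$ matrix with entries in $\{-k,\dots,k\}$ has all its $m\times m$ minors
different from zero.
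\end{prob}

It was shown in \cite{FNS} that $d(m,k)$ lies between $\Omega(\sqrt k\,m)$ and
$O(k^2m)$. The upper bound was lowered by Konyagin~\cite{K}, and then by Konyagin and
Sudakov~\cite{KS}, who proved for large $k$ that
\begin{equation}\label{KSup}
d(m,k)\le\begin{cases}400\,k^{m/(m-1)}m^{3/2},& m<\log k,\\
100\,km\sqrt{\log k},& m\ge\log k\end{cases}
\end{equation}
(logarithms are natural). They also gave an algebraic construction showing that
\begin{equation}\label{KSlow}
d(m,k)\ge\max\big(k+1,\lfloor k^{m/(m-1)}/2\rfloor\big).
\end{equation}
These estimates give the order of $d(m,k)$ for bounded $m$, but they can differ by a
power of $k$ when both parameters grow. For $m$ near $\sqrt k$, for example, they only
place $d(m,k)$ between $k$ and $k^{3/2+o(1)}$.

In this paper we find the order of $d(m,k)$ for all values of the parameters. Put
$$
\sigma=\sigma(m,k)=\begin{cases}
m,& m\le\log k,\\[2pt]
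\dfrac{\log k}{\log(em/\log k)},&\log k<m<k,\\[8pt]
1,& m\ge k.
\end{cases}
$$
We start with the upper bound.

\begin{thm}\label{upper}
For all $m\ge2$ and $k\ge1$ we have $d(m,k)\le 2100\,k^{m/(m-1)}m\sqrt\sigma$.
\end{thm}

Since $k^{1/(m-1)}\le e^2$ for $m\ge\log k$, this gains an unbounded factor over
\eqref{KSup} whenever $k$ and $m/\log k$ tend to infinity. Our main result is a
matching lower bound.

\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that for all $m\ge2$ and $k\ge1$ we have
$d(m,k)\ge c\,k^{m/(m-1)}m\sqrt\sigma$.
\end{thm}

Thus the whole factor $m^{3/2}$ in \eqref{KSup} is necessary, and so is the factor
$\sqrt{\log k}$ when $m$ is of order $\log k$. On the other hand, $d(m,k)$ has order
$km$ as soon as $m$ exceeds a fixed positive power of $k$. Unlike \eqref{KSlow}, our
construction is not explicit.

Problem~\ref{P} is closely tied to the probability that an $m\times m$ matrix with
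independent uniform entries in $\{-k,\dots,k\}$ is singular. For fixed $m$ this
probability has order $k^{-m}\log k$ by a theorem of Katznelson~\cite{Ka}. For fixed
$k$ it is $(2k+1)^{-m+o(m)}$ by work of Jain, Sah and Sawhney~\cite{JSS}, which gives
$d(m,k)=\Omega(km)$ when $m$ is large enough in terms of $k$. When both parameters
vary, the expected answer is $k^{-(1-o(1))m}$ (see \cite{KS}), and Karingula and
Lovett~\cite{KL} proved the bound $k^{-cm}$ for some $c>0$. One step in our proof is a
bound with the sharp exponent. We obtain it for a smoothed distribution rather than the
uniform one, which is enough for Problem~\ref{P}.

\begin{thm}\label{sing}
Let $m\ge2$, $k\ge1$, and let $U_1,\dots,U_4$ be independent and uniform on
$\{1,\dots,2k\}$. An $m\times m$ matrix whose entries are independent copies of
$U_1-U_2+U_3-U_4$ is singular with probability at most $(C/k)^m\log^3(2k)$, where $C$
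is an absolute constant.
\end{thm}

A union bound over the minors of a matrix with independent identically distributed
entries cannot give more than $O(km)$ columns. To gain the factor $\sqrt\sigma$ we
discard the columns orthogonal to a short integer vector and count minimal dependent
sets among the others. This count follows the lattice approach of
Katznelson~\cite{Ka}, but we need to control its dependence on the dimension. (In fixed
dimension, Ghosal, Goenka and Keevash~\cite{GGK} applied Katznelson's estimates to
related general position problems.) It proves Theorem~\ref{lower} for
$m\ge\log\log k$. For smaller $m$ it loses a factor $(\log k)^{1/(m-1)}$, which we
recover using a variant of the theorem of Ajtai, Koml\'os, Pintz, Spencer and
Szemer\'edi~\cite{AKPSS} on independent sets in hypergraphs.

Theorem~\ref{lower} also applies to a covering problem of Brass, Moser and
Pach~\cite[Section 10.2]{BMP}. Let $M$ be the least number of linear hyperplanes whose
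union contains $\{-k,\dots,k\}^m$. For fixed $m$ it has order $k^{m/(m-1)}$
(see \cite{BHPT}), and the bound $M\ge k^{m/(m-1)}/(2m-2)$ for $k\ge m$ was obtained in
\cite{KS}. We gain a factor of order $m\sqrt\sigma$.

\begin{cor}
For all $m\ge2$ and $k\ge1$ we have $M\ge c\,k^{m/(m-1)}\sqrt\sigma$.
\end{cor}

The deduction is the one in \cite{KS}: no hyperplane contains $m$ columns of an
extremal matrix, so $d(m,k)\le(m-1)M$.

Throughout, $\|\cdot\|$ is the Euclidean norm, and $C,c$ are positive absolute
constants which may change from line to line. We often use the estimate
\begin{equation}\label{ball}
\big|\{u\in\ZZ^j:\|u\|\le T\}\big|\le\big(C\max(1,T/\sqrt j)\big)^j .
\end{equation}
It holds because the unit cubes centred at these points lie in a ball of radius
$T+\sqrt j/2$.

\section{Proof of Theorem \ref{upper}}

We first record that $1/2\le\sigma\le m$ and
\begin{equation}\label{sigma}
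\begin{aligned}
&(em/\sigma)^\sigma\ge k&&\text{if } m>\log k,\\
&(em/\sigma)^\sigma\le k^2\ \text{ and }\ \sigma\le\log k&&\text{if } m<k.
\end{aligned}
\end{equation}
Only the range $\log k<m<k$ needs a comment. There $y=em/\log k$ satisfies
$1\le\log y\le2\log k$, and $em/\sigma=y\log y$ lies between $y$ and $y^2$.

We use the collision argument of \cite{KS}. The new point is that the rows being
combined are also chosen at random. Let $A$ be an $m\times d$ matrix as in
Problem~\ref{P}. Take integers $2\le s\le m$ and $L\ge1$ with
\begin{equation}\label{choice}
\binom ms(L/7)^{s-1}\ge k,
\end{equation}
and put $W=Lk\sqrt s$. Let $\Lambda$ be the set of vectors in $\{-L,\dots,L\}^m$ with
exactly $s$ non-zero coordinates. Since $14^{s-1}\ge9\sqrt s$, we have
$|\Lambda|=\binom ms(2L)^s\ge18W$.

Choose $\lambda,\lambda'\in\Lambda$ independently and uniformly, and let $a$ be a
column of $A$. The coordinates of $\lambda$ have mean zero and are uncorrelated, so
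$\E(\lambda\cdot a)^2\le W^2$. Hence, with probability at least $3/4$, the number
$\lambda\cdot a$ is one of the at most $5W$ integers in $[-2W,2W]$. By the
Cauchy--Schwarz inequality,
$$
\PP\big(\lambda\ne\lambda',\ (\lambda-\lambda')\cdot a=0\big)
\ge\frac{(3/4)^2}{5W}-\frac1{|\Lambda|}\ge\frac1{18W}.
$$
A non-zero vector is orthogonal to fewer than $m$ columns. Summing over the columns, we
get $d\le18Wm$.

If $m\le\log k$, take $s=m$ and $L=\lceil7k^{1/(m-1)}\rceil$. Then \eqref{choice} holds
and $d\le144\,k^{m/(m-1)}m^{3/2}$. If $m>\log k$, take
$s=\max(2,\lceil\sigma\rceil)\le\min(m,4\sigma)$ and $L=56$. The function $(em/x)^x$
increases on $(0,m]$, so \eqref{sigma} gives
$\binom ms8^{s-1}\ge(em/s)^s\ge k$. Thus \eqref{choice} holds again, and
$d\le2016\,km\sqrt\sigma$. \hfill$\Box$

\section{Proof of Theorem \ref{lower}}

Let $m_0$ be a large absolute constant. It is chosen last, and the constants $C$ below
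do not depend on it. For $m<m_0$ the theorem follows from \eqref{KSlow}, so let
$m\ge m_0$.

Suppose first that $k<m^{100}$. Then $\sigma$ and $k^{1/(m-1)}$ are bounded, and we
need $d(m,k)\ge ckm$. As $d(m,k)\ge m$, we may assume that $k$ is large. Fill an
$m\times d$ matrix with the random entries of Theorem~\ref{sing} (which is proved
independently in Section~4), using $\lfloor k/4\rfloor$ in place of $k$. The entries
lie in $[-k,k]$. The expected number of vanishing $m\times m$ minors is at most
$\binom dm(C/k)^m\log^3(2k)\le(Cd/(km))^m$, which is less than $1$ for
$d=\lfloor ckm\rfloor$ and small $c$.

For the rest of this section we assume that $k\ge m^{100}$, and we write
$$
q=k^{1/(m-1)},\qquad D=kq\,m\sqrt\sigma,\qquad Q_j=\{-k,\dots,k\}^j .
$$
Our aim is to show that $d(m,k)\ge cD$. Random points of $Q_j$ are always uniform and
independent.

\subsection{Points of the cube on a hyperplane}

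We need three known results. In the first two, $L$ is a lattice of rank $n$.
\begin{itemize}
\item (Banaszczyk~\cite{Ban}.) If all non-zero vectors of the dual lattice of $L$ have
length at least $\alpha$, then $L$ contains $n$ linearly independent vectors of length
at most $n/\alpha$.
\item (Freyer and Lucas~\cite{FL}.) If $K$ is an origin-symmetric convex body in the
span of $L$, with successive minima $\lambda_1,\dots,\lambda_n$ with respect to $L$,
then $|K\cap L|\le\frac{\vol K}{\det L}\prod_{i}(1+n\lambda_i/2)$.
\item (Ball~\cite{Ball}.) A hyperplane section of a unit cube has volume at most
$\sqrt2$.
\end{itemize}

Let $2\le j\le m$ and let $u\in\ZZ^j$ be primitive. Denote by $\rho(u)$ the probability
that a random point of $Q_j$ is orthogonal to $u$. Clearly $\rho(u)\le1/(2k+1)$. Call
$u$ \emph{admissible} if $u^\perp$ is spanned by points of $Q_j$. Put $\alpha=m^3/k$.
The \emph{depth} of $u$ is the largest $r$ such that $u$ lies in a rational subspace
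$W$ with
$$
\dim W=r+1,\qquad\det(W\cap\ZZ^j)\le\alpha^r\|u\| .
$$
The line through $u$ shows that $r\ge0$. The determinant is at least $1$, so a vector
of positive depth has length at least $1/\alpha$.

\begin{lem}\label{rho}
If $u$ has depth $r$, and either $r=0$ or $u$ is admissible, then
$\rho(u)\le2m^r/(k\|u\|)$.
\end{lem}

\begin{proof}
Let $W$ be as in the definition of depth. Every $x\in\ZZ^j\setminus W$ has distance
more than $\alpha$ from $W$, since otherwise $W+\RR x$ would contradict the maximality
of $r$. The projection of $\ZZ^j$ to $W^\perp$ is the dual of $W^\perp\cap\ZZ^j$. By
Banaszczyk's theorem, $W^\perp\cap\ZZ^j$ therefore contains $j-1-r$ independent vectors
of length at most $m/\alpha=k/m^2$. We can complete them to a basis of the space
$u^\perp$ by adding $r$ points of $Q_j$.

Let $K=[-k,k]^j\cap u^\perp$ and $L=\ZZ^j\cap u^\perp$, so that $\det L=\|u\|$. We have
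shown that $j-1-r$ of the successive minima are at most $1/m^2$ and the other $r$ are
at most $1$. The two remaining results give
$$
|K\cap L|\le\frac{\sqrt2\,(2k)^{j-1}}{\|u\|}\Big(1+\frac1{2m}\Big)^m m^r,
$$
and we divide by $(2k+1)^j$.
\end{proof}

The loss $m^r$ is harmless on average, because vectors of positive depth are rare up to
the length
$$N_j=(km)^{(j-1)/2}.$$

\begin{lem}\label{sum}
Let $2\le j\le m$ and $0<T\le\sqrt j$. The sum of $\rho(u)^j$ over all admissible
$u\in\ZZ^j$ with $T\le\|u\|\le N_j$ is at most $(C/(kT))^j\log k$.
\end{lem}

\begin{proof}
Applying \eqref{ball} to the ball of radius $\sqrt j$ and to $O(j\log k)$ dyadic shells
outside it, we get
\begin{equation}\label{zeta}
\sum_{u\in\ZZ^j,\ T\le\|u\|\le N_j}\|u\|^{-j}\le(C/T)^j\log k .
\end{equation}
Together with Lemma~\ref{rho}, this handles the vectors of depth $0$.

Now fix $r\ge1$ and $1\le N\le N_j$. We count the vectors $u$ of depth $r$ with
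$N/2<\|u\|\le N$. Given such a vector, let $\Gamma=W\cap\ZZ^j$, with $W$ as in the
definition of depth. By Minkowski's second theorem there are independent
$u_0,\dots,u_r\in\Gamma$ such that $\Pi=\prod_i\|u_i\|$ satisfies
$$
\Pi\le(r+1)^{(r+1)/2}\det\Gamma\le m^r\det\Gamma\le H,
\qquad\text{where } H=(m\alpha)^rN .
$$
In particular $\|u_i\|\le H\le N/m$ for all $i$, so the covering radius of $\Gamma$ is
at most $N$. Comparing volumes of Voronoi cells, we see that the number of points of
$\Gamma$ of length at most $N$ does not exceed
$$
\frac{(4N)^{r+1}}{\det\Gamma}\le\frac{(4N)^{r+1}m^r}{\Pi}
\le(4N)^{r+1}m^rH^{j-1}\prod_{i=0}^r\|u_i\|^{-j}.
$$
The vectors $u_0,\dots,u_r$ determine $\Gamma$. Summing over them by \eqref{zeta} with
$T=1$, we find that there are at most $(4N)^{r+1}m^rH^{j-1}(C^j\log k)^{r+1}$ choices
of $u$.

Each admissible choice has $\rho(u)^j\le(4m^r/(kN))^j$. So the total contribution of
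these vectors is at most
$$
k^{-j}\big(C^jm^{5j}Nk^{1-j}\log^2k\big)^r
\le k^{-j}\big(m^{12}k^{-1/2}\log^2k\big)^{(j-1)r}\le k^{-j-(j-1)r/3},
$$
where we used $N\le N_j$, $m\ge m_0$ and $k\ge m^{100}$. It remains to sum over $r\ge1$
and over $O(j\log k)$ values $N=2^{-i}N_j$, and to note that
$k^{-(j-1)/3}\le j^{-j/2}\le T^{-j}$.
\end{proof}

The next lemma explains why lengths up to $N_j$ will suffice.

\begin{lem}\label{adj}
Let $B$ be a $j\times j$ matrix of rank $j-1$ with entries in $\{-k,\dots,k\}$, and let
$u,u'$ be primitive vectors with $Bu=B^Tu'=0$. Then $u$ and $u'$ are admissible and
$\|u\|\,\|u'\|\le N_j^2$. In particular, every admissible vector in $\ZZ^j$ has length
at most $N_j^2$.
\end{lem}

\begin{proof}
The rows of $B$ span $u^\perp$ and its columns span $(u')^\perp$. The adjugate of $B$
is a non-zero integer multiple of $u(u')^T$. Its operator norm is the product of the
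$j-1$ non-zero singular values of $B$, each of which is at most $km$. For the last
assertion, take as rows a basis of $u^\perp$ in $Q_j$ and the zero vector.
\end{proof}

\subsection{Counting circuits}

Let $R=c_0q\sqrt\sigma$, where $c_0>0$ is a small absolute constant. Call a non-zero
point of $Q_m$ \emph{good} if it is not orthogonal to any $u\in\ZZ^m$ with
$0<\|u\|\le R$.

\begin{lem}\label{good}
If $c_0$ is small enough, then at least half of the points of $Q_m$ are good.
\end{lem}

\begin{proof}
We may assume that $R\ge1$. It suffices to show that $\sum\rho(u)\le1/2$, where the sum
is over primitive $u$ with $\|u\|\le R$.

Suppose that $R^2\le\sigma/10$, and put $b=\lfloor\sigma/10\rfloor$. Each $u$ in the
sum has $\sum_i|u_i|\le b$. By \eqref{sigma}, the number of terms is at most
$$
\binom{2m+b}{b}\le(3em/b)^b\le30^{\sigma/10}(em/\sigma)^{\sigma/10}\le k,
$$
and each term is less than $1/(2k)$.

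Otherwise $c_0q>1/4$. For small $c_0$ this forces $q\ge e^2$, so $m\le\log k$,
$\sigma=m$ and $R/\sqrt m=c_0q>1/4$. Since $R<1/\alpha$, all vectors in the sum have
depth $0$. Lemma~\ref{rho} and a dyadic summation using \eqref{ball} give
$$
\sum\rho(u)\le\frac2k\sum_{0<\|u\|\le R}\frac1{\|u\|}
\le\frac1k\Big(\frac{CR}{\sqrt m}\Big)^{m-1}=(Cc_0)^{m-1}.
$$
Here $C$ does not depend on $c_0$, so the last expression is at most $1/2$ for small
$c_0$.
\end{proof}

Fix such a $c_0\le1$. A \emph{circuit} is a linearly dependent family of vectors all of
whose proper subfamilies are independent. It is \emph{good} if all its members are
good. A good circuit has at least two members.

\begin{lem}\label{circuit}
For $2\le j\le m$, the probability that $j$ random points of $Q_m$ form a good circuit
is at most $C^mk^{-m}\sigma^{-j/2}\log k$.
\end{lem}

\begin{proof}
Let $A$ be the $m\times j$ matrix with these points as columns. If they form a circuit,
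then the kernel of $A$ is spanned by an admissible $u\in\ZZ^j$ with no zero coordinate,
so $\|u\|\ge\sqrt j$. We distinguish three cases, keeping in mind that $\sigma\le m$.

\emph{Case 1: $\|u\|\le N_j$.} The rows of $A$ are independent random points of $Q_j$.
By Lemma~\ref{sum} with $T=\sqrt j$ and the inequality $(m/j)^j\le e^m$, this case has
probability at most
$$
\sum_u\rho(u)^m\le k^{j-m}\Big(\frac{C}{k\sqrt j}\Big)^j\log k
\le C^mk^{-m}m^{-j/2}\log k .
$$

\emph{Case 2: $\|u\|>N_j$ and $j<m$.} Some $j$ rows of $A$ form a matrix $B$ of rank
$j-1$ whose primitive kernel vector is longer than $N_j$. There are at most $2^m$
choices of these rows, and we fix one. By Lemma~\ref{adj}, the columns of such a matrix
$B$ are orthogonal to an admissible vector of length at most $N_j$. By Lemma~\ref{sum}
with $T=1$, this has probability at most $(C/k)^j\log k$. Given $B$, the vector $u$ is
determined up to sign. By Lemma~\ref{rho}, the other rows are all orthogonal to it with
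probability
$$
\rho(u)^{m-j}\le k^{-(m-j-1)}\cdot\frac{2m^{j-1}}{kN_j}\le k^{j-m}m^{-j/2}.
$$
The product of these three bounds has the required size.

\emph{Case 3: $\|u\|>N_j$ and $j=m$.} By Lemma~\ref{adj}, the columns of $A$ are
orthogonal to an admissible $u'$ with $\|u'\|\le N_m$. If they are good, then
$\|u'\|>R\ge c_0\sqrt\sigma$. Now apply Lemma~\ref{sum} with $T=c_0\sqrt\sigma$.
\end{proof}

Take $n=\lfloor\beta D\rfloor$ random points of $Q_m$, where $\beta>0$. Since
$m^{j-1}/j!\le e^m$ and $q^{j-1}\le k$, the expected number of good circuits of size
$j\le m$ among them is at most
\begin{equation}\label{count}
n\,\frac{(\beta D)^{j-1}}{j!}\,C^mk^{-m}\sigma^{-j/2}\log k
\le n\,C^m\beta^{j-1}k^{j-m}\log k .
\end{equation}

Suppose that $\log k\le e^m$, and let $\beta$ be a small absolute constant. As $m_0$ is
large, $\beta k\ge1$. So the sum of \eqref{count} over $j$ is at most
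$nC^m\beta^{m-1}\le n/4$. Discard the points which are not good, and one point from
every good circuit of size at most $m$. By Lemma~\ref{good}, at least $n/4$ points
remain on average, and any $m$ of them are linearly independent. This proves the
theorem when $\log k\le e^m$.

\subsection{A selection lemma}

For larger $k$ we have to remove the factor $\log k$ in \eqref{count}. A hypergraph is
\emph{linear} if distinct edges share at most one vertex. A \emph{triangle} in a linear
hypergraph consists of three edges whose pairwise intersections are three distinct
vertices. Edges may have different sizes.

\begin{lem}\label{select}
Let $m\ge3$ and $0<p<1/2$. Consider a linear hypergraph without triangles on a finite
set $V$, and put $\nu_j=\sum_F\binom{|F|}j$, where $F$ runs over the edges. Then there
is a set $I\subseteq V$ which has at most $m-1$ vertices in every edge and satisfies
$$
|I|\ge p|V|-\frac{2(4p)^m\nu_m}{\log(1/(2p))}-2(4p)^{m+1}\nu_{m+1}.
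$$
\end{lem}

The proof uses the weighted selection process of Martinsson and Steiner~\cite{MS}.
Hypergraph versions of this process, and its analysis by entropy, appear in work of
Dhawan, of Yu and Zhang, and of Dhawan, Li, Methuku, Vo and Yuan; see \cite{DLMVY} and
its references. The closest result is due to Pham, Quang-Ham and Xue~\cite{PQX}, who
select at most two vertices from each edge of a linear hypergraph with large edges. We
need a statement which is uniform in $m$, so we give a full proof.

\begin{proof}
Let $V=\{1,\dots,|V|\}$. We process the vertices in increasing order. Each edge $F$
carries a factor $\omega_F$, initially $1$, and an unprocessed vertex $u$ has weight
$x_u=p\prod_{F\ni u}\omega_F$. For $v\le u$, let $x_u(v)$ be this weight just before
step $v$.

At step $v$ we put $v$ into $I$ with probability $y_v=\min(x_v(v),1/2)$. Let $\xi_v$ be
the indicator of this event. An edge $F\ni v$ is \emph{critical} at this step if
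exactly $m-2$ of its earlier vertices are in $I$. For every critical edge $F$, we set
$\omega_F=0$ if $\xi_v=1$, and we divide $\omega_F$ by $1-y_v$ if $\xi_v=0$ and
$\omega_F\le2$. No other changes are made. Thus $\omega_F\in\{0\}\cup[1,4]$ at all
times, and each $\omega_F$ is a supermartingale. Once $m-1$ vertices of an edge are
selected its factor is zero, so no further vertex of it is selected.

We claim that for $j\ge m$ and any vertices $w_1<\dots<w_j$ of an edge $F$,
\begin{equation}\label{moment}
\E\big[\xi_{w_1}\cdots\xi_{w_{m-2}}\;y_{w_{m-1}}\cdots y_{w_{j-1}}\;
x_{w_j}(w_{j-1})\big]\le(4p)^j .
\end{equation}
Until $w_i$ is processed, let $Z_i=4p\prod_{F'\ni w_i,\,F'\ne F}\omega_{F'}$, so that
$Z_i\ge x_{w_i}$. Afterwards let $Z_i=\xi_{w_i}$ if $i\le m-2$, and $Z_i=y_{w_i}$
otherwise. By linearity, a step before $w_i$ affects at most one factor of $Z_i$. It
follows that $Z_i$ is a non-negative supermartingale. Step $z$ can affect $Z_i$ only if
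$z=w_i$, or if $z$ and $w_i$ lie in a common edge other than $F$. Since the hypergraph
is linear and has no triangles, for each $z$ this happens for at most one $i$. Hence
$Z_1\cdots Z_j$ is a supermartingale too. Evaluating it just before step $w_{j-1}$
gives \eqref{moment}.

We now follow $x_u$ and $\Phi(x_u)$, where $\Phi(x)=x\log(x/p)$ and $\Phi(0)=0$. Both
are non-negative, as $x_u\in\{0\}\cup[p,\infty)$. They can change at a step $v<u$ only
if $u$ and $v$ lie in an edge $F$ which is critical at that step. In this case let
$w_1<\dots<w_{m-2}$ be the vertices of $F$ selected so far.

If $\omega_F\le2$, then in conditional expectation $x_u$ is unchanged, and $\Phi(x_u)$
grows by $-x_u\log(1-y_v)\le2y_vx_u$. If $\omega_F>2$, then $\Phi(x_u)$ cannot grow,
and $x_u$ drops by $y_vx_u$ in conditional expectation. In the latter case
$\prod_z(1-y_z)\le1/\omega_F<1/2$, where $z$ runs over the vertices of $F$ with
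$w_{m-2}<z<v$. Therefore $\sum_zy_z>1/2$, and the drop is at most
$2\sum_zy_zy_vx_u$.

We sum these changes over all edges and all possible $w_1,\dots,w_{m-2},z,v,u$, and
apply \eqref{moment} with $j=m$ and $j=m+1$. This gives
$$
\sum_u\E\,\Phi(x_u(u))\le2(4p)^m\nu_m,\qquad
\sum_u\E\,x_u(u)\ge p|V|-2(4p)^{m+1}\nu_{m+1}.
$$
Finally, $\E|I|=\sum_u\E\,y_u$, and $\min(x,1/2)\ge x-\Phi(x)/\log(1/(2p))$ for all
$x\in\{0\}\cup[p,\infty)$. The lemma follows.
\end{proof}

\subsection{The case $\log k>e^m$}

Here $\sigma=m$. Let $\gamma\le1$ be a small absolute constant, and put
$$
t=k^{1/m^3},\qquad\tau=k^{1/(10m)},\qquad n=\lfloor\gamma tD\rfloor .
$$
We will sample $n$ points, remove a few of them, and apply Lemma~\ref{select} with
$p=1/t$.

Write $a\lesssim b$ if $a\le k^{C/m^2}b$. Since $\log k>e^m$, this notation absorbs the
factors $m^{O(m^2)}$, $t^{O(m)}$ and $(\log k)^{O(1)}$. In particular, for $l\le m+1$
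we have $n^l\lesssim(kq)^l$, and Lemma~\ref{rho} gives
$\rho(u)^l\lesssim(k\|u\|)^{-l}$ for every admissible $u\in\ZZ^m$.

All hyperplanes below have the form $u^\perp$ with $u\in\ZZ^m$ primitive. Call such a
hyperplane \emph{heavy} if $\|u\|\le q\tau$, and \emph{light} otherwise. As $q^m=kq$,
the number $h$ of heavy hyperplanes satisfies $h\le(3q\tau)^m\lesssim k^{11/10}q$. A
circuit of size $m$ is \emph{light} if it spans a light hyperplane. A family of vectors
is \emph{ordinary} if at most one heavy hyperplane contains all of them.

\begin{lem}\label{extend}
Let $2\le l\le m-1$, and fix $m-l$ linearly independent good vectors. The probability
that they form a circuit together with $l$ random points of $Q_m$ is
$\lesssim(kq)^{-l}$. If the fixed family is ordinary, then the probability of forming a
light circuit is $\lesssim(kq)^{-l}/\tau$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the lattice of integer vectors orthogonal to the fixed ones. It has
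rank $l$, and its non-zero vectors are longer than $R$. So for $T\ge R$ it has at most
$(3T/R)^l\lesssim(T/q)^l$ points of length at most $T$. The first probability is at
most the sum of $\rho(u)^l$ over admissible $u\in\Gamma$. The vectors with
$T/2<\|u\|\le T$ contribute $\lesssim(T/q)^l(kT)^{-l}=(kq)^{-l}$. By Lemma~\ref{adj},
only $O(m\log k)$ dyadic ranges occur. This proves the first assertion.

For the second, only $T\ge q\tau$ matters. Cover the ball of radius $T$ in the span of
$\Gamma$ by at most $(5T/(q\tau))^l$ balls of diameter $q\tau$. The difference of two
points of $\Gamma$ in one small ball is normal to a heavy hyperplane containing the
fixed vectors. There is at most one such hyperplane. Hence the points of $\Gamma$ in a
small ball are collinear, and there are at most $1+q\tau/R\lesssim\tau$ of them. Our
bound on the number of points thus improves to
$\lesssim(T/q)^l\tau^{1-l}\le(T/q)^l/\tau$, and we conclude as before.
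\end{proof}

Take $n$ random points of $Q_m$, regarded as distinct objects even if their values
coincide. The following configurations of good sample points are called
\emph{obstructions}.
\begin{enumerate}
\item[(i)] A circuit of size less than $m$.
\item[(ii)] A pair which is not ordinary.
\item[(iii)] Three points lying in $H_1\cap H_2$, $H_2\cap H_3$ and $H_3\cap H_1$
respectively, for some distinct heavy hyperplanes $H_1,H_2,H_3$.
\item[(iv)] Two circuits $S,S'$ of size $m$ such that $2\le|S\cap S'|\le m-2$, the
circuit $S'$ is light, and $S\cap S'$ is ordinary.
\item[(v)] Three circuits $S,S',S''$ of size $m$ whose pairwise intersections are three
distinct points, such that $S''$ is light and the pair $S''\cap(S\cup S')$ is ordinary.
\end{enumerate}

By \eqref{count} with $\beta=\gamma t$, the expected number of obstructions of type (i)
is $\lesssim n/k$, and the expected number of good circuits of size $m$ is
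$\lesssim n$. A random point lies in a given subspace of codimension two with
probability at most $k^{-2}$. So the expected numbers for types (ii) and (iii) are at
most
$$
n^2h^2k^{-4}\lesssim nq^3k^{-4/5}\qquad\text{and}\qquad
n^3h^3k^{-6}\lesssim nq^5k^{-7/10}.
$$
For types (iv) and (v) we expose the circuits one after another. A circuit with $l$ new
points can be placed in at most $4^mn^l\lesssim(kq)^l$ ways, and its old points must be
linearly independent. By Lemma~\ref{extend}, the circuit $S'$ in (v) multiplies the
expected count by a factor $\lesssim1$, and the last circuit in either type multiplies
it by a factor $\lesssim1/\tau$. Altogether the expected number of obstructions is
$\lesssim n/\tau$. Since $m\ge m_0$, it is at most
$$
nk^{C/m^2-1/(10m)}\le n/80 .
$$

Let $Y$ be the number of good circuits of size $m$ in the sample. Let $Y'$ be the
number of sets of $m+1$ good sample points which span a hyperplane. We claim that
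\begin{equation}\label{YY}
\E Y\le nC^m(\gamma t)^{m-1}\log k,\qquad\E Y'\le n(C\gamma t)^m .
\end{equation}
The first bound is \eqref{count}. For the second, we sum $\rho(u)^{m+1}$ over
admissible $u$ with $\|u\|>R$. Note that now $R=c_0q\sqrt m\ge\sqrt m$. By
Lemma~\ref{rho} and \eqref{ball}, the vectors of depth $0$ contribute at most
$$
C^mk^{-m-1}m^{-m/2}R^{-1}\le C^m(kq\sqrt m)^{-m}.
$$
Vectors of positive depth have length at least $k/m^3$. Their contribution is therefore
$\lesssim k^{-m-2}$, and so less than $(kq\sqrt m)^{-m}$. Multiplying by
$\binom n{m+1}\le n(\gamma tD)^m/m!$ proves \eqref{YY}.

By Lemma~\ref{good} and Markov's inequality, with probability at least $1/3$ there are
at least $n/4$ good sample points. Hence there is such a sample in which, moreover,
there are at most $n/8$ obstructions, $Y\le10\,\E Y$ and $Y'\le10\,\E Y'$. Deleting one
point from each obstruction leaves a set $V$ of at least $n/8$ good points with no
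obstruction.

Define a hypergraph on $V$ whose edges are the sets $V\cap H$ of size at least $m$,
where $H$ is a hyperplane. As type (i) is absent, any $m$ points of an edge form a
circuit spanning its hyperplane, and distinct edges share at most $m-2$ points. As type
(ii) is absent, every subset of $V$ with at least two points is ordinary.

If two edges shared two points, one of their hyperplanes would be light. Choosing in
each edge $m$ points including these two, we would get an obstruction of type (iv). So
the hypergraph is linear. A triangle would give an obstruction of type (iii) if its
three hyperplanes were heavy, and one of type (v) otherwise. So there are no triangles.

We have $\nu_m\le Y$, $\nu_{m+1}\le Y'$ and $\log(t/2)\ge(\log k)/(2m^3)$. Therefore
Lemma~\ref{select} with $p=1/t$ gives a set $I$ with
$$
|I|\ge\frac nt\Big(\frac18-C^mm^3\gamma^{m-1}-(C\gamma)^m\Big)
\ge\frac n{10t}\ge\frac{\gamma D}{20},
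$$
provided that $\gamma$ is a small enough absolute constant. Any $m$ dependent points of
$V$ lie in an edge, so any $m$ points of $I$ are linearly independent. They are the
columns of the required matrix. \hfill$\Box$

\section{Proof of Theorem \ref{sing}}

Following Rudelson and Vershynin~\cite{RV} and Tikhomirov~\cite{T}, we classify a
vector orthogonal to $m-1$ rows by the first scale at which it shows arithmetic
structure. In place of a net we use an integral over small random perturbations, a
continuous form of the random rounding in \cite{L,T}.

Let $X$ be a row of the matrix. For $x\in\RR$ and $v\in\RR^m$ put
$$
g(x)=\frac1{1+k^2\dist(x,\ZZ)^2},\qquad G(v)=\prod_{i=1}^mg(v_i).
$$
By Bernoulli's inequality, for $b\ge1$ we have
\begin{equation}\label{gb}
\int_0^1g(x)^b\,dx\le\int_\RR\frac{dx}{1+bk^2x^2}=\frac\pi{k\sqrt b}.
\end{equation}

\begin{lem}\label{G}
The function $G$ has the following properties.
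\begin{enumerate}
\item[(a)] $|\E\,e^{2\pi iX\cdot v}|\le G(v)^2$ for all $v$.
\item[(b)] $\int_y^{y+1}G(sw)\,ds\le\pi/k$ for every unit vector $w$ and every real $y$.
\item[(c)] If $\|z\|\le1/k$, then $\max(G(v+z),G(v-z))\ge G(v)/e$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Delta=U_1-U_2$. It suffices to show for $0<x\le1/2$ that
$$
\E\,e^{2\pi ix\Delta}=\Big(\frac{\sin2\pi kx}{2k\sin\pi x}\Big)^2
=1-2\,\E\sin^2(\pi x\Delta)
$$
is at most $g(x)$. If $kx\ge1/3$, the middle expression is at most
$1/(16k^2x^2)\le g(x)$. Otherwise $|x\Delta|\le2/3$, so
$|\sin(\pi x\Delta)|\ge|x\Delta|$. Since $\E\Delta^2=(4k^2-1)/6\ge k^2/2$, the last
expression is then at most $1-k^2x^2\le g(x)$.

(b) As in \cite{Ball}, apply H\"older's inequality with exponents $w_i^{-2}$, for those
$i$ with $w_i\ne0$. By periodicity and \eqref{gb},
$$
\int_y^{y+1}g(sw_i)^{1/w_i^2}\,ds\le\frac1{|w_i|}\int_0^1g(x)^{1/w_i^2}\,dx
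\le\frac\pi k .
$$

(c) By periodicity assume that $|v_i|\le1/2$ for all $i$. The function
$f(x)=\log(1+k^2x^2)$ satisfies $f''\le2k^2$ and $f\ge-\log g$, with equality in the
latter at each $v_i$. Hence $G(v+z)G(v-z)\ge e^{-2k^2\|z\|^2}G(v)^2$.
\end{proof}

Let $B$ consist of the first $m-1$ rows, let $X$ be the last row, and choose a unit
vector $w$ with $Bw=0$, depending only on $B$. In a singular matrix some row lies in
the span of the others. So the singularity probability is at most
$m\,\PP(X\cdot w=0)$.

Put $J=\lceil m\log_2(2k)\rceil$ and $\eps_j=(j+1)^{-2}$. The \emph{level} of $B$ is
the least $j\in\{0,\dots,J-1\}$ such that
\begin{equation}\label{level}
\int_{2^j}^{2^{j+1}}G(sw)^2\,ds\ge\frac{\eps_j}k,
\end{equation}
or $J$ if there is no such $j$. If $B$ has level $j$ and $T=2^j$, then
$\int_0^TG(sw)^2ds\le(\pi+2)/k$ by Lemma~\ref{G}(b). Esseen's inequality~\cite{E}
states that every real random variable $\zeta$ satisfies
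$$
\sup_y\PP(|\zeta-y|\le1/T)\le\frac CT\int_{-T}^T|\E\,e^{2\pi is\zeta}|\,ds .
$$
With Lemma~\ref{G}(a), it shows that for every such $B$,
\begin{equation}\label{small}
\sup_y\PP_X\big(|X\cdot w-y|\le1/T\big)\le\frac C{kT}.
\end{equation}
We will prove that for $j<J$ and $T=2^j$,
\begin{equation}\label{main}
\PP(B\text{ has level }j)\le C^m\eps_j^{-1}\,Tk^{1-m}.
\end{equation}
This implies the theorem, since \eqref{small} and \eqref{main} give
$$
m\,\PP(X\cdot w=0)\le m\sum_{j<J}C^m(j+1)^2k^{-m}+\frac{Cm}{k2^J}
\le(C/k)^m\log^3(2k).
$$

Fix $j<J$. Let $\delta=1/(k\sqrt m)$, and let $z$ be uniform in the cube
$K=[-\delta,\delta]^m$. Then $\|z\|\le1/k$, and $\E_z(x\cdot z)^2\le6$ whenever
$\|x\|_\infty\le4k$. By Chebyshev's inequality, for such $x$ and all real $y$,
\begin{equation}\label{tail}
\E_z\,e^{-(y+x\cdot z)^2}\le e^{-y^2/4}+\PP\big(|x\cdot z|\ge|y|/2\big)
\le\frac C{1+y^2}.
\end{equation}
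Define $\varphi(v)=\E_X\,e^{-(X\cdot v)^2}$.

Fix a matrix $B$ of level $j$ and a number $s\in[T,2T]$, and consider $v=sw+z$. We have
$\|v\|\le3T$ and $\E_z\|Bv\|^2\le6m$. By \eqref{small}, the variable $sX\cdot w$ falls
in any given unit interval with probability at most $C/(kT)$. Together with
\eqref{tail}, this gives $\E_z\varphi(v)\le C_1/(kT)$ for an absolute constant $C_1$.
By Markov's inequality, Lemma~\ref{G}(c) and the symmetry of $z$, with probability at
least $1/4$ we have simultaneously
\begin{equation}\label{three}
\|Bv\|^2\le48m,\qquad\varphi(v)\le\frac{8C_1}{kT},\qquad G(v)\ge G(sw)/e .
\end{equation}

Let $a=\max(1,m/T^2)$ and
$$
S=\Big\{v:\|v\|\le3T,\ \varphi(v)\le\frac{8C_1}{kT}\Big\},\qquad
\Psi(B)=\int_SG(v)^{1+a}e^{-\|Bv\|^2}\,dv .
$$
Note that $S$ does not depend on $B$. We compare the value of $\Psi$ at a matrix of
level $j$ with its mean.

Suppose that $B$ has level $j$. By H\"older's inequality, \eqref{level} and
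Lemma~\ref{G}(b),
$$
\int_T^{2T}G(sw)^{1+a}ds\ge
\frac{\big(\int_T^{2T}G(sw)^2ds\big)^a}{\big(\int_T^{2T}G(sw)\,ds\big)^{a-1}}
\ge\frac{\eps_j}k\Big(\frac{\eps_j}{\pi T}\Big)^{a-1}\ge\frac{c^m\eps_j}k,
$$
where the last step uses $a-1\le m/4^j$. For any $v$, the set of $s$ with $v-sw\in K$
has length at most $2/k$, the diameter of $K$. Integrating over $s$ and over those $z$
for which \eqref{three} holds, and using $a\le m$, we obtain
\begin{equation}\label{below}
\Psi(B)\ge\frac k2\cdot\frac{(2\delta)^m}4\,e^{-48m-1-a}\int_T^{2T}G(sw)^{1+a}ds
\ge(c\delta)^m\eps_j .
\end{equation}

Now let $B$ be random. Its rows are independent, so
$\E\,e^{-\|Bv\|^2}=\varphi(v)^{m-1}$. An integer point nearest to $v$ has length at
most $2\|v\|$. Hence $S$ is covered by the unit cubes centred at the integer points of
length at most $6T$. By \eqref{ball} and \eqref{gb},
$$
\int_SG(v)^{1+a}dv\le\big(C\max(1,T/\sqrt m)\big)^m\Big(\frac\pi{k\sqrt a}\Big)^m
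\le(CT\delta)^m .
$$
Therefore $\E\,\Psi(B)\le(C/(kT))^{m-1}(CT\delta)^m$. Combined with \eqref{below} and
Markov's inequality, this yields \eqref{main} and proves the theorem. \hfill$\Box$

\end{document}
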